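\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{apptheorem}{Theorem}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of Herding with Multiple States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why does observational learning fail when signals offer only limited evidence against some action? \citet{chen} proves that a failure of \emph{escapability} produces herding for some prior, and that a failure of \emph{pairwise escapability} produces herding for every full-support prior. We give a short proof of this theorem in its full generality. In place of an analysis of limiting public beliefs, we use two elementary inequalities about the first agent to break a herd. They show that a society that is sure to abandon the action when it is wrong must abandon it too often when it is right. The argument for the second statement extends to measurable state spaces, with no continuity assumption on payoffs.
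\end{abstract}

\section{Introduction}

A mistaken herd ends only when someone breaks it. Since \citet{banerjee} and \citet{bhw}, it has been understood that rational agents who act in sequence and watch one another may never do so. With two states and finitely many actions, \citet{ss} trace this failure to a bound on the strength of private signals.

\citet{chen} establishes a general herding theorem for multiple states. Its harder half concerns an action $a$ that is optimal by a positive margin in a state $v$ and suboptimal in a state $w$. If the likelihood ratio of $w$ to $v$ is bounded, then learning fails from every full-support prior, whatever the signals reveal about the remaining states. There may be no full-support belief at which agents ignore their signals, so the familiar cascade argument is unavailable. Our question is: \textit{why is one pair of states enough?}

To see the answer, take Chen's investor example with Gumbel noise. There are three states and three actions. Buying beats every alternative by at least $1$ in state $1$ and is a mistake in state $2$. No signal is more than $e$ times as likely in state $2$ as in state $1$. Fix a date $T$, and consider the event that some investor from $T$ onward does not buy. If this event can fail in state $2$, we have found an incorrect herd. Suppose instead that it is certain in state $2$.

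First, \emph{the breaking of a herd is no stronger evidence than one signal}. Given the actions before $T$, our event depends on infinitely many signals, yet its likelihood ratio is still at most $e$ (Lemma~\ref{lem:break}). It therefore has probability at least $1/e$ in state $1$.

Second, \emph{the loss of the first investor who does not buy can be charged to investor $T$}, whom she could have copied (Lemma~\ref{lem:copy}). Investor $T$'s expected loss is thus at least $1/e$ times the prior probability of state $1$. This bound does not depend on $T$, so learning fails. The general proof is the same.

\paragraph{Related Literature.}
Theorem~\ref{thm:main} and the notion of escapability are due to \citet{chen}, whose proof is the only earlier one we know. That proof shows that public beliefs converge to a stationary belief, and then excludes a class of limits. It uses the overturning principle to make actions settle, the conditional Borel--Cantelli lemma to make the probabilities of other actions summable, and logarithmic estimates to keep a posterior ratio from vanishing. Chen credits the technique to \citet[Theorem~3]{amf}, which treats finitely many states with matching utility, and to \citet[Lemma~SA.1]{kllrwp}. We need none of these steps. Our proof of the every-prior statement involves no beliefs until its last line, where the conclusion is restated in Chen's terms. For the easier, some-prior statement we keep Chen's argument.

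Our two inequalities have familiar roots. Lemma~\ref{lem:copy} applies the improvement principle of \citet{bf} and \citet{adlo} at a random date, splitting on that date as in the usual proof of Doob's maximal inequality. Lemma~\ref{lem:break} compares the probability of an infinite run of one action across states, an idea it shares with the technique above. Such runs are also used by \citet[Theorem~1]{dot} to rule out almost sure learning under bounded likelihood ratios, and by \citet{abmpt} to study misspecified agents. Our version rests on the elementary fact that dividing the probabilities of independent events by $C\geq1$ divides the probability of their union by at most $C$. Our contribution is the observation that these two bounds together give the theorem.

Section~\ref{sec:prelim} sets out the model. Section~\ref{sec:char} states and proves the theorem, and Section~\ref{sec:disc} comments on the proof. Appendix~\ref{app:general} covers general state spaces, and Appendix~\ref{app:proofs} supplies two routine arguments.

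\section{Preliminaries}\label{sec:prelim}

\subsection{The Model}

We work in the model of \citet{chen}. The set of states $\Omega$ is finite or countably infinite, and the action set $A$ and signal set $S$ are standard Borel. In state $\omega$, signals have law $F_\omega$. These laws are mutually absolutely continuous, so they have a.e.\ positive densities $f_\omega$ with respect to a common reference measure. For a belief $\mu\in\Delta(\Omega)$, let $f_\mu:=\sum_\omega\mu(\omega)f_\omega$, and let $\mu_s(\omega):=\mu(\omega)f_\omega(s)/f_\mu(s)$ be the posterior after signal $s$. Utility $u:A\times\Omega\to\mathbb{R}$ is bounded and measurable, and every belief admits an optimal action.

Nature draws $\omega$ from a prior $\mu_0$ and then draws signals $s_1,s_2,\ldots$ independently from $F_\omega$. Agent $t$ sees $s_t$ and the history $h_t=(a_1,\ldots,a_{t-1})$. She draws her action $a_t$ from a measurable strategy $\sigma_t(h_t,s_t)\in\Delta(A)$ and receives $u(a_t,\omega)$. In an \emph{equilibrium}, no agent can raise her expected utility by changing her strategy. Given a strategy profile, $\PP$ denotes the law of the state and play, and $\PP_v$ the law of play in state $v$.

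\subsection{Adequate Learning and Herding}

Define the \emph{loss} from action $b$, and the expected loss of agent $t$, by
\[
\ell(b,\omega):=\sup_{b'\in A}u(b',\omega)-u(b,\omega),
\qquad
r_t:=\EE[\ell(a_t,\omega)].
\]
Fix $M<\infty$ with $0\leq\ell\leq M$. Let $R(\mu):=\inf_{b\in A}\sum_\omega\mu(\omega)\ell(b,\omega)$. This is the gap between first-best and optimal expected utility at $\mu$, written $u^*(\mu)-u(\mu)$ by Chen. The public belief $\tilde\mu_t$ is the conditional law of the state given $h_t$. Its limit $\tilde\mu_\infty$ is the conditional law given all actions.

\begin{definition}
Given a prior, an equilibrium has \emph{adequate learning} if $r_t\to0$. It has \emph{(incorrect) herding} if $R(\tilde\mu_\infty)>0$ with positive probability.
\end{definition}

The next lemma lets us work with losses alone. It holds because an agent can always ignore her signal; see Appendix~\ref{app:proofs}.

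\begin{lemma}\label{lem:loss}
An equilibrium in which $\liminf_t r_t>0$ has herding.
\end{lemma}

\section{Characterization}\label{sec:char}

\subsection{Escapability}

For $a\in A$ and a positive integer $n$, let
\[
B_a:=\{\omega:\ell(a,\omega)>0\},
\qquad
\Omega_a^n:=\{\omega:u(a,\omega)>u(b,\omega)+1/n\text{ for all }b\neq a\}.
\]
Thus $a$ is suboptimal on $B_a$, while every other action loses more than $1/n$ on $\Omega_a^n$. The two sets are disjoint.

\begin{definition}[\citealp{kllr}]
A set of states $\Omega'$ is \emph{distinguishable} from $\Omega''$ if, whenever $\varepsilon>0$ and $\mu\in\Delta(\Omega'\cup\Omega'')$ has $\mu(\Omega')>0$, the signals with $\mu_s(\Omega')>1-\varepsilon$ have positive probability.
\end{definition}

\begin{definition}[\citealp{chen}]
\emph{Escapability} holds if $B_a$ is distinguishable from $\Omega_a^n$ for all $a$ and $n$. \emph{Pairwise escapability} holds if $\{w\}$ is distinguishable from $\{v\}$ for all $a$, $n$, $w\in B_a$, and $v\in\Omega_a^n$.
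\end{definition}

A failure of distinguishability gives a likelihood-ratio bound. Suppose that $\Omega'$ is not distinguishable from a disjoint set $\Omega''$. Then there are $\varepsilon>0$ and a belief $\mu$ with $\mu(\Omega')>0$ such that $\mu_s(\Omega'')\geq\varepsilon$ for a.e.\ $s$; in particular, $\mu(\Omega'')>0$. Put $\beta:=\mu(\cdot\mid\Omega')$ and $\gamma:=\mu(\cdot\mid\Omega'')$. By Bayes' rule, $\mu(\Omega'')f_\gamma\geq\varepsilon f_\mu\geq\varepsilon\mu(\Omega')f_\beta$ a.e. Hence
\begin{equation}\label{eq:lr}
f_\beta\leq Cf_\gamma\ \text{ a.e.,}\quad\text{for some }\beta\in\Delta(\Omega'),\ \gamma\in\Delta(\Omega''),\text{ and }1\leq C<\infty.
\end{equation}

\begin{theorem}[\citealp{chen}, Theorem 1]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] When escapability fails, there is a prior at which every equilibrium has herding.
\item[(ii)] When pairwise escapability fails, every equilibrium has herding at every full-support prior.
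\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref*{thm:main}}

Fix an action $a$. For each date $T$, let
\[
\tau_T:=\inf\{t\geq T:a_t\neq a\}
\]
be the first agent from $T$ onward who does not choose $a$, with $\tau_T=\infty$ if there is none. We bound the probability of $\{\tau_T<\infty\}$ from above using incentives, and from below using signals.

\begin{lemma}\label{lem:copy}
Let $V\subseteq\Omega_a^n$. In every equilibrium, $\PP(\omega\in V,\ \tau_T<\infty)\leq n\,r_T$.
\end{lemma}

\begin{proof}
Once agent $t\geq T$ has drawn her action, she knows whether $\tau_T=t$. She could play $a_T$ on that event and keep her action otherwise. This change is not profitable, so
\[
\EE\bigl[\ell(a_T,\omega)\one_{\{\tau_T=t\}}\bigr]
\geq\EE\bigl[\ell(a_t,\omega)\one_{\{\tau_T=t\}}\bigr]
\geq\frac1n\,\PP(\omega\in V,\ \tau_T=t).
\]
The second inequality holds because $a_t\neq a$ when $\tau_T=t$. Now sum over $t\geq T$. The events $\{\tau_T=t\}$ are disjoint and $\ell\geq0$, so the left-hand sides add up to at most $r_T$.
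\end{proof}

\begin{lemma}\label{lem:break}
Let $f_w\leq Cf_v$ a.e., where $C\geq1$. Under any strategy profile, if $\PP_w(\tau_T<\infty)=1$, then $\PP_v(\tau_T<\infty)\geq1/C$.
\end{lemma}

\begin{proof}
Fix a history $h\in A^{T-1}$. For $t\geq T$, let $p_t$ and $q_t$ be the probabilities, in states $v$ and $w$ respectively, that agent $t$ does not choose $a$ when she faces $(h,a,\ldots,a)$. They are the integrals of one nonnegative function of her signal against $f_v$ and $f_w$, so $p_t\geq q_t/C$. Signals are independent given the state. Hence, with all indices starting at $T$,
\begin{align*}
\PP_v(\tau_T<\infty\mid h)
&=1-\prod_t(1-p_t)
\;\geq\;1-\prod_t\Bigl(1-\frac{q_t}{C}\Bigr)
=\sum_t\frac{q_t}{C}\prod_{i<t}\Bigl(1-\frac{q_i}{C}\Bigr)\\
&\geq\frac1C\sum_t q_t\prod_{i<t}(1-q_i)
=\frac1C\,\PP_w(\tau_T<\infty\mid h),
\end{align*}
where the first sum telescopes. By hypothesis, the last expression equals $1/C$ for $\PP_w$-a.e.\ $h$. The first $T-1$ signals have mutually absolutely continuous laws in the two states, and the strategies do not depend on the state. Thus the laws of $h_T$ have the same null sets, and the bound $1/C$ holds for $\PP_v$-a.e.\ $h$. Averaging over $h$ gives the claim.
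\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By \eqref{eq:lr} applied to singletons, there are $a$, $n$, $v\in\Omega_a^n$, $w\in B_a$, and $C\geq1$ with $f_w\leq Cf_v$ a.e. Fix a full-support prior and an equilibrium. If $\PP_w(\tau_T=\infty)>0$ for some $T$, then
\begin{equation}\label{eq:case1}
r_t\geq\mu_0(w)\,\ell(a,w)\,\PP_w(\tau_T=\infty)>0\qquad\text{for all }t\geq T.
\end{equation}
Otherwise, Lemma~\ref{lem:copy} with $V=\{v\}$ and Lemma~\ref{lem:break} give
\begin{equation}\label{eq:case2}
r_T\geq\frac{\mu_0(v)}{n}\,\PP_v(\tau_T<\infty)\geq\frac{\mu_0(v)}{nC}>0\qquad\text{for all }T.
\end{equation}
In both cases $\liminf_t r_t>0$, and Lemma~\ref{lem:loss} gives herding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By \eqref{eq:lr}, there are $a$, $n$, $\beta\in\Delta(B_a)$, $\gamma\in\Delta(\Omega_a^n)$, and $C$ with $f_\beta\leq Cf_\gamma$ a.e. Choose $\delta\in(0,1)$ with $(1-\delta)/n>\delta MC$, and let $\mu_0:=(1-\delta)\gamma+\delta\beta$. For a.e.\ $s$ and all $b\neq a$,
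\[
\sum_\omega\mu_0(\omega)f_\omega(s)\bigl[u(a,\omega)-u(b,\omega)\bigr]
\geq\frac{1-\delta}{n}f_\gamma(s)-\delta Mf_\beta(s)>0.
\]
An agent whose public belief is $\mu_0$ therefore chooses $a$ almost surely, which leaves the public belief at $\mu_0$. By induction, every agent does so in every equilibrium. Thus $r_t=\delta\sum_\omega\beta(\omega)\ell(a,\omega)>0$ for all $t$, and Lemma~\ref{lem:loss} applies.
\end{proof}

\section{Discussion}\label{sec:disc}

\citet{chen} notes that agents may herd on an action other than the one that violates escapability. The proof of (ii) limits this possibility. If even one agent has expected loss below $\mu_0(v)/(nC)$, then \eqref{eq:case2} fails, so an incorrect herd on $a$ itself forms with positive probability in state $w$.

The proof also shows why the two halves of the theorem differ. Lemma~\ref{lem:break} multiplies probabilities across agents, which requires independent signals. Signals are independent given a state, but generally not given a set of states. A bound between the mixtures $f_\beta$ and $f_\gamma$ therefore cannot replace a bound between individual states. Indeed, in Example~2 of \citet{chen}, escapability fails and yet learning is adequate for some full-support priors.

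\appendix

\section{General Model}\label{app:general}

Now let $\Omega$ be any measurable space, and let $\omega\mapsto F_\omega$ be a Markov kernel with mutually absolutely continuous laws. Assume that $u$ is bounded and jointly measurable, and that $\sup_b u(b,\cdot)$ is measurable, so that $r_t$ is defined. The game is otherwise unchanged.

\begin{apptheorem}\label{thm:general}
Let $V\subseteq\Omega_a^n$ and $W\subseteq B_a$ be measurable sets of positive prior probability. Suppose that there is $C<\infty$ such that, for each $v\in V$ and $w\in W$, we have $f_w\leq Cf_v$ a.e. Then $\liminf_t r_t>0$ in every equilibrium.
\end{apptheorem}

This contains Theorem~B.1 of \citet{chen}. There, $\Omega$ is Polish, the prior has full support, $V$ and $W$ are nonempty and open, and the payoffs $u(b,\cdot)$ are equicontinuous, which makes their supremum continuous.

\section{Omitted Proofs}\label{app:proofs}

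\begin{proof}[Proof of Lemma~\ref{lem:loss}]
Agent $t$ can act on the public belief alone, so $r_t\leq\EE[R(\tilde\mu_t)]$.\footnote{No selection theorem is needed. Since $\Delta(\Omega)$ is separable in $\|\cdot\|_1$, one countable list of actions contains an $\varepsilon$-optimal action for every belief and every $\varepsilon>0$. Taking the first such action in the list is a measurable strategy.} L\'evy's upward theorem \citep[Section~4.6]{durrett} states that $\EE[X\mid\mathcal F_t]\to\EE[X\mid\sigma(\cup_t\mathcal F_t)]$ almost surely, for any integrable $X$ and any filtration $(\mathcal F_t)$. As $\Omega$ is countable, it follows that, almost surely, $\tilde\mu_t\to\tilde\mu_\infty$ at every state. These are probability vectors, so $\|\tilde\mu_t-\tilde\mu_\infty\|_1\to0$ almost surely. Since $|R(\mu)-R(\nu)|\leq M\|\mu-\nu\|_1$, bounded convergence yields
\[
\EE[R(\tilde\mu_\infty)]=\lim_t\EE[R(\tilde\mu_t)]\geq\liminf_t r_t>0.\qedhere
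\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may take $C\geq1$. The proofs of Lemmas~\ref{lem:copy} and~\ref{lem:break} do not use countability. If there is a date $T$ with $\PP_w(\tau_T=\infty)>0$ for all $w\in W$, then
\[
r_t\geq\int_W\ell(a,w)\,\PP_w(\tau_T=\infty)\,\mu_0(\mathrm{d}w)>0\qquad\text{for all }t\geq T.
\]
Otherwise, for each $T$, some $w\in W$ has $\PP_w(\tau_T<\infty)=1$. Lemma~\ref{lem:break} then gives $\PP_v(\tau_T<\infty)\geq1/C$ for all $v\in V$, and Lemma~\ref{lem:copy} gives $r_T\geq\mu_0(V)/(nC)$.
\end{proof}

\end{document}
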